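# A short proof of the Bao–Wang theorem on eigenvectors at the critical BBP threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bao and Wang proved that, for a critically spiked GUE matrix, the rescaled squared overlap of a leading eigenvector with a spike converges in law to a renormalised infinite product over two levels of an extended Airy process. We give a short proof of the full theorem, including the almost sure convergence of the product. The reciprocal of the overlap is a sum of positive terms, which passes to the limit by a first moment bound. The law of large numbers and an elementary Tauberian lemma then identify the limit with the product. No rigidity theorem, local law or operator limit is used. We also show that the limit law has a density.

## 1. Introduction

### The theorem

Fix $k\ge1$ and $a_1,\dots,a_k\in\mathbb R$. Let $G$ be an $N\times N$ GUE matrix with $\mathbb E|G_{rs}|^2=1$, and put
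$$
M_N=G+\sum_{l=1}^k\big(\sqrt N+N^{1/6}a_{k-l+1}\big)e_le_l^* .
$$
Let $\psi_j$ be a unit eigenvector for the $j$-th largest eigenvalue of $M_N$.

Put $P_m(u)=\prod_{l\le m}(u-a_l)$. For a function $F$, define
$$
\begin{aligned}
K_F(m,x;m',y)={}&-\frac{\mathbf 1_{m<m'}\mathbf 1_{x<y}}{2\pi \mathrm i}\oint e^{(y-x)v}\frac{P_m(v)}{P_{m'}(v)}\,dv\\
&+\frac1{(2\pi \mathrm i)^2}\int_\sigma du\int_\gamma dv\,
\frac{F(u)P_m(u)e^{-xu}}{F(v)P_{m'}(v)e^{-yv}}\,\frac1{u-v},
\end{aligned}\tag{1}
$$
where the first contour encloses all poles. The *extended Airy kernel* $K$ is the case $F(u)=e^{u^3/3}$. Here $\gamma$ runs from $e^{-2\pi \mathrm i/3}\infty$ to $e^{2\pi \mathrm i/3}\infty$, to the right of all the $a_l$, and $\sigma$ runs from $e^{-\pi \mathrm i/3}\infty$ to $e^{\pi \mathrm i/3}\infty$, to the right of $\gamma$.

Consider the determinantal process on $\{0,\dots,k\}\times\mathbb R$ with kernel $K$, and let $\xi^{(m)}_1>\xi^{(m)}_2>\cdots$ be its points on level $m$. Write $\xi_i=\xi_i^{(k)}$ and $\eta_i=\xi_i^{(k-1)}$. For $n>j$ set
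$$
\Xi_j(n)=n^{1/3}\prod_{i=1}^{j-1}\frac{\xi_j-\eta_i}{\xi_j-\xi_i}\prod_{i=j+1}^{n}\frac{\xi_j-\eta_{i-1}}{\xi_j-\xi_i}.
$$

**Theorem.** *The following hold for every fixed $j\ge1$.*

**(a)** *The limit $\Xi_j=\lim_{n\to\infty}\Xi_j(n)$ exists in $(0,\infty)$ almost surely.*

**(b)** *As $N\to\infty$, $N^{1/3}|\psi_j(1)|^2$ converges in law to $(3\pi/2)^{1/3}\,\Xi_j$. The convergence is joint for finitely many $j$.*

**(c)** *The process can be coupled with i.i.d. $\mathrm{Exp}(1)$ variables $w_1,w_2,\dots$, independent of $\eta$, so that almost surely, for all $j$,*
$$
\Big(\frac{3\pi}2\Big)^{1/3}\Xi_j=\Big(\sum_{i\ge1}\frac{w_i}{(\xi_j-\eta_i)^2}\Big)^{-1}.
$$

**(d)** *The law of $\Xi_j$ is absolutely continuous.*

**(e)** *The variables $N|\psi_j(l)|^2$, $l>k$, are identically distributed and converge in law to $\mathrm{Exp}(1)$.*

### Previous results

The almost sure convergence in (a) and the limit in (b) are the main results of Bao and Wang [3, Theorems 1 and 2]. They also prove (e), and that $\Xi_j$ is not constant. Their proof controls the tail of the product directly. It needs eigenvalue rigidity, and asymptotics for the mean and variance of the difference of two strongly correlated linear statistics. These asymptotics come from saddle point analysis of double and fourfold contour integrals, carried out for the Airy process and again for finite $N$ in the bulk and at the edge.

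Bao, Wang and Zhu [4] found a second description of the limit, as the negative reciprocal of the derivative of an Airy–Green function. This function is a renormalised random series introduced by Bykhovskaya, Gorin and Sodin [5]. The right side of (c) is their formula. Their theorems also cover the GOE and rank-one $\beta$-ensembles, which we do not treat. Their proof constructs the Airy–Green function, proves that a resolvent entry converges to it, and uses the operator limits of Bloemendal and Virág [6]. Comparing [3] with [4] shows that the two sides of (c) agree in law.

Landon and Stojimirovic [7] construct the multilevel eigenvalue limit for all $\beta$ from the same renormalised series, using optimal local laws.

### What is new

The main contribution is the proof. Like [7] and [8], we start from the classical Schur complement formula for a bordered matrix. We then divide it by its linear factor at the $j$-th eigenvalue. This removes both the corner entry and the divergent part of the series, so nothing has to be renormalised and only leading-order eigenvalue counts are needed. A deterministic Tauberian lemma then replaces all the mean and variance estimates of [3].

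As far as I know, the direct proof of the pathwise identity (c) is new, and so is (d), which strengthens the nondegeneracy theorem [3, Theorem 4].

No result of [3]–[8] is used. Apart from textbook facts, the only input is the exact finite-$N$ kernel of [1], which is needed because the theorem defines its limit through a kernel.

## 2. Two lemmas

Let $A=N^{1/6}(M_N-2\sqrt N)$. For $0\le m\le k$, let $\xi^{N,m}_1>\xi^{N,m}_2>\cdots$ be the eigenvalues of $A$ with its first $k-m$ rows and columns deleted. The first lemma collects what we need about eigenvalues. It is proved in Section 4.

**Lemma 1.**

1. *The array $(\xi_i^{N,m})$ converges to $(\xi_i^{(m)})$ in finite-dimensional distributions. Almost surely $\xi_1>\eta_1>\xi_2>\eta_2>\cdots$.*
2. *Almost surely $\xi_n^{(m)}\sim-(3\pi n/2)^{2/3}$ as $n\to\infty$, for each $m$.*
3. *There is a constant $C$ such that $\mathbb E\,\#\{i:|\xi_i^{N,m}|\le T\}\le CT^{3/2}$ for all $T\ge1$, $N>k$ and $m$.*

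The second lemma is of Valiron–Titchmarsh type [9]. It can be deduced from Wiener's Tauberian theorem, but the usual compactness argument proves it directly.

**Lemma 2.** *Let $0<p_1<q_1<p_2<q_2<\cdots\to\infty$ and $c>0$. If*
$$
\Pi(t):=\prod_{i\ge1}\frac{1+t/p_i}{1+t/q_i}\sim c\sqrt t\qquad(t\to+\infty),
$$
*then $\prod_{i\le n}q_i/p_i\sim c\sqrt{q_n}$ as $n\to\infty$.*

*Proof.* Let $E=\bigcup_i[p_i,q_i]$ and
$$
L(s)=\int_0^s\mathbf 1_E(r)\,\frac{dr}r-\log(c\sqrt s).
$$
It suffices to show that $L(s)\to0$ as $s\to\infty$, and then take $s=q_n$. Clearly
$$
|L(ts)-L(t)|\le\tfrac12|\log s|\qquad(s,t>0).\tag{2}
$$
We have $\log\Pi(t)=\int_E\frac{t\,dr}{r(t+r)}$ and $\int_0^\infty\frac{\log s}{(1+s)^2}\,ds=0$. So Fubini's theorem gives
$$
\int_0^\infty\frac{L(ts)}{(1+s)^2}\,ds=\log\frac{\Pi(t)}{c\sqrt t}\longrightarrow0\qquad(t\to\infty).\tag{3}
$$
By (2), the left side differs from $L(t)$ by a bounded amount. Hence $L$ is bounded near $\infty$.

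Let $t_n\to\infty$. By (2) and the Arzelà–Ascoli theorem, along a subsequence $L(t_ns)$ converges to a continuous function $\ell(s)$ on $(0,\infty)$, and is dominated by $C+|\log s|$. Taking $t=t_n\tau$ in (3) gives
$$
0=\int_0^\infty\frac{\ell(s)\,ds}{(\tau+s)^2}
=\int_0^\infty re^{-\tau r}\Big(\int_0^\infty e^{-rs}\ell(s)\,ds\Big)dr
\qquad\text{for all }\tau>0 .
$$
Uniqueness of Laplace transforms, used twice, gives $\ell\equiv0$. Thus $L(t_n)\to\ell(1)=0$ along a subsequence of every sequence $t_n\to\infty$. ∎

## 3. Proof of (a), (b) and (c)

Put
$$
p_i=\xi_j-\eta_i,\qquad 
q_i=\begin{cases}\xi_j-\xi_i,&i<j,\\ \xi_j-\xi_{i+1},&i\ge j.\end{cases}
$$
Then $\Xi_j(n)=n^{1/3}\prod_{i<n}p_i/q_i$. By interlacing, $q_i<p_i<0$ for $i<j$, and $0<p_j<q_j<p_{j+1}<\cdots$. Define $p_i^N$ and $q_i^N$, for $i<N$, in the same way from $\xi^N=\xi^{N,k}$ and $\eta^N=\xi^{N,k-1}$.

### Step 1. An identity for finite $N$

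The first column of $M_N$ below the diagonal is a standard complex Gaussian vector, independent of the lower right $(N-1)\times(N-1)$ minor. Let $g_i$ be its coordinates in an orthonormal eigenbasis of that minor. Then the variables $w_i^N=|g_i|^2$ are i.i.d. $\mathrm{Exp}(1)$ and independent of $(\eta^N,A_{11})$. The Schur complement formula reads
$$
\frac{\prod_{i\le N}(z-\xi_i^N)}{\prod_{i<N}(z-\eta_i^N)}=z-A_{11}-N^{1/3}\sum_{i<N}\frac{w_i^N}{z-\eta_i^N}.\tag{4}
$$
Almost surely the $\eta_i^N$ are distinct and the $w_i^N$ are positive. So the two spectra interlace strictly, and (4) vanishes at $z=\xi_j^N$. Subtract this zero value from the value at $z=\xi_j^N+t$, and divide by $N^{1/3}t$:
$$
D_N(t):=N^{-1/3}+\sum_{i<N}\frac{w_i^N}{p_i^N(t+p_i^N)}=N^{-1/3}\prod_{i<N}\frac{t+q_i^N}{t+p_i^N}.\tag{5}
$$
In the basis formed by $e_1$ and the eigenbasis of the minor, the eigenvalue equation shows that $\psi_j$ is proportional to $\big(1,(N^{1/6}g_i/p_i^N)_{i<N}\big)$. Therefore
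$$
N^{1/3}|\psi_j(1)|^2=1/D_N(0).\tag{6}
$$

### Step 2. The limit $N\to\infty$

Pad all finite sequences with zeros. By Lemma 1(1), the eigenvalue arrays and the weights $w^N$ are jointly tight in the product topology. Start from any subsequence of $N$'s. After passing to a further subsequence and using Skorokhod's representation, we may assume that almost surely
$$
\xi_i^{N,m}\to\xi_i^{(m)},\qquad w_i^N\to w_i\qquad\text{for all }i,m.
$$
The $w_i$ are i.i.d. $\mathrm{Exp}(1)$ and independent of $\eta$. This coupling does not depend on $j$.

Put $c_i=w_i/p_i^2$. Put $c_i^N=w_i^N/(p_i^N)^2$ for $i<N$, and $c_i^N=0$ otherwise. Since $p_i^2$ has order $i^{4/3}$ and $\mathbb E\sum w_ii^{-4/3}<\infty$, we have $\sum c_i<\infty$ almost surely. We claim that
$$
\sum_i|c_i^N-c_i|\to0\quad\text{in probability}.\tag{7}
$$
Each term tends to zero, so only the tails of $c^N$ need a bound. By independence and Lemma 1(3), for $T\ge1$,
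$$
\mathbb E\sum_{i:\,|\eta_i^N|>T}\frac{w_i^N}{(\eta_i^N)^2}\le\int_T^\infty 2s^{-3}\,Cs^{3/2}\,ds=\frac{4C}{\sqrt T}.
$$
If $\xi_j^N>-T$ and $\eta_n^N<-2T$, then $p_i^N\ge|\eta_i^N|/2$ for $n\le i<N$. Markov's inequality therefore gives
$$
\mathbb P\Big(\sum_{i\ge n}c_i^N>\delta\Big)\le\mathbb P(\xi_j^N\le-T)+\mathbb P(\eta_n^N\ge-2T)+\frac{16C}{\delta\sqrt T}.
$$
Letting $N\to\infty$, then $n\to\infty$, then $T\to\infty$ proves (7). Pass to a further subsequence along which (7) holds almost surely. The rest of the argument is pathwise.

The $i$-th summand in (5) is $c_i^N\cdot p_i^N/(t+p_i^N)$. Choose $n$ with $p_n>2|t|$. For large $N$, the second factor then has modulus at most $2$ for all $i\ge n$. So (7) gives
$$
D_N(t)\to D(t):=\sum_{i\ge1}\frac{w_i}{p_i(t+p_i)}\qquad\text{for all }t\in\mathbb C\setminus\{-p_1,-p_2,\dots\}.\tag{8}
$$
In particular $D_N(0)\to D(0)=\sum c_i\in(0,\infty)$.

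Now let $t>\xi_1-\xi_j$, and use the product in (5) to express $D_N(0)/D_N(t)$. For $n\ge j$, interlacing and telescoping give
$$
1\le\prod_{n\le i<N}\frac{1+t/p_i^N}{1+t/q_i^N}\le1+\frac t{p_n^N}.
$$
Letting $N\to\infty$ and then $n\to\infty$, we obtain
$$
\frac{D(0)}{D(t)}=\prod_{i\ge1}\frac{1+t/p_i}{1+t/q_i}.\tag{9}
$$

### Step 3. The limit $t\to\infty$

Let $W(s)=\sum_{i:\,0<p_i\le s}w_i$. By Lemma 1(2) and the strong law of large numbers, $W(s)\sim\frac2{3\pi}s^{3/2}$. Since $W$ vanishes near $0$, the ratio $W(s)/s^{3/2}$ is bounded on $(0,\infty)$. Integration by parts and dominated convergence give
$$
\sqrt t\sum_{i\ge j}\frac{w_i}{p_i(t+p_i)}
=\int_0^\infty\frac{W(ts)}{t^{3/2}}\,\frac{1+2s}{s^2(1+s)^2}\,ds
\longrightarrow\frac2{3\pi}\int_0^\infty\frac{1+2s}{\sqrt s\,(1+s)^2}\,ds=1 .
$$
The terms of $D(t)$ with $i<j$ are $O(1/t)$. Thus $D(t)\sim t^{-1/2}$, and the product (9) is asymptotic to $D(0)\sqrt t$.

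The factors of (9) with $i<j$ tend to $q_i/p_i>0$. So Lemma 2 applies to $(p_i,q_i)_{i\ge j}$ with $c=D(0)\prod_{i<j}p_i/q_i$. Together with Lemma 1(2), it yields
$$
\prod_{i<n}\frac{q_i}{p_i}\sim D(0)\sqrt{q_{n-1}}\sim D(0)\Big(\frac{3\pi n}2\Big)^{1/3}.
$$
In other words, $(3\pi/2)^{1/3}\,\Xi_j(n)\to1/D(0)$ almost surely.

This proves (c). It also proves (a), which is a statement about the law of $(\xi,\eta)$ alone. Finally, by (6) and (8), every subsequence of $N$'s has a further subsequence along which, in the coupling,
$$
N^{1/3}|\psi_j(1)|^2\to(3\pi/2)^{1/3}\,\Xi_j\quad\text{almost surely}
$$
for any given finite set of $j$. The law of the limit does not depend on the subsequence, so (b) follows. ∎

## 4. Proof of Lemma 1

We use the following exact formula of Adler, van Moerbeke and Wang [1, Theorem 3(a)].

> For real $b_1,\dots,b_N$, the eigenvalues of the leading $m\times m$ minors of $G+\operatorname{diag}(b_1,\dots,b_N)$, $1\le m\le N$, form a determinantal process. Its kernel is (1) with $F(u)=e^{u^2/2}$ and the $b_l$ in place of the $a_l$. Here $\gamma$ is a positively oriented loop around the $b_l$, and $\sigma$ is an upward vertical line to its right.

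**Rescaling.** Reverse the order of the coordinates of $M_N$, so that
$$
b=(0,\dots,0,\sqrt N+N^{1/6}a_1,\dots,\sqrt N+N^{1/6}a_k).
$$
Write the minor sizes as $N-k+m$ and $N-k+m'$. Write the positions as $2\sqrt N+N^{-1/6}x$ and $2\sqrt N+N^{-1/6}y$, and the integration variables as $\sqrt N+N^{1/6}u$ and $\sqrt N+N^{1/6}v$. With $\epsilon=N^{-1/3}$, the kernel of $(\xi_i^{N,m})$ becomes $N^{(m-m')/6}e^{(y-x)/\epsilon}K_{F_N}$, where
$$
F_N(u)=(1+\epsilon u)^{N-k}e^{u^2/(2\epsilon)-u/\epsilon^2}=(1+\epsilon u)^{-k}\exp\int_0^u\frac{s^2\,ds}{1+\epsilon s}.
$$
The loop now surrounds $-1/\epsilon$ and the $a_l$. The prefactor cancels in determinants, and $F_N(u)\to e^{u^3/3}$.

**Convergence of the kernel.** We choose contours that do not depend on $N$. Let $R=1+\max|a_l|$.

- Let $\gamma$ be the arc $\{Re^{\mathrm i\phi}:|\phi|\le4\pi/5\}$, continued to infinity along the rays $\arg v=\pm4\pi/5$.
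- Let $\sigma$ be the arc $\{7Re^{\mathrm i\phi}:|\phi|\le2\pi/5\}$, continued to infinity along the rays $\arg u=\pm2\pi/5$.

Both are oriented upward, and $\operatorname{Re}(u-v)\ge1$ on $\sigma\times\gamma$. For fixed $N$, the function $1/F_N$ has Gaussian decay in the sector $|\arg(-v)|\le\pi/5$, and $F_N$ has Gaussian decay for $2\pi/5\le|\arg u|\le\pi/2$. So the loop and the line can be deformed into these contours. The contours of $K$ can be rotated to them too, since $\cos3\theta$ does not vanish for $\theta\in[\pi/3,2\pi/5]\cup[2\pi/3,4\pi/5]$.

On all four rays we have $\cos3\theta=\cos2\theta$, and hence
$$
\operatorname{Re}\int_0^{\rho e^{\mathrm i\theta}}\frac{s^2\,ds}{1+\epsilon s}
=\cos2\theta\int_0^\rho\frac{r^2(1+\epsilon r)}{|1+\epsilon re^{\mathrm i\theta}|^2}\,dr .
$$
The last integrand is at least $r^2/(1+r)\ge r-1$. Moreover $\cos2\theta<-0.3$ on the rays of $\sigma$, and $\cos2\theta>0.3$ on those of $\gamma$. On the arcs, $F_N$ and $1/F_N$ are uniformly bounded. Since $|1+\epsilon v|/|1+\epsilon u|\le1+|v|$, we get
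$$
|F_N(u)/F_N(v)|\le Ce^{-(|u|^2+|v|^2)/10}\qquad\text{on }\sigma\times\gamma,
$$
uniformly in $N$. By dominated convergence, $K_{F_N}\to K$ locally uniformly. The same bound and $\operatorname{Re}(u-v)\ge1$ give
$$
K_{F_N}(m,x;m,x)\le Ce^{-x}\qquad(x\ge0).\tag{10}
$$

**Proof of (1) and (2).** By Hadamard's inequality, on each compact set the $n$-point correlation functions are at most $C^nn^{n/2}$, uniformly in $N$. So the point processes are tight, and every limit point has correlation functions $\det K$. The same bound shows that these functions determine the law. Thus the processes converge to the determinantal process with kernel $K$.

Let $\nu_m(s)$ be the number of points on level $m$ in $(s,\infty)$. By (10), these counts are finite in the limit and converge jointly in law. Cauchy interlacing says that $\nu_m-\nu_{m-1}\in\{0,1\}$ for finite $N$, so the same holds in the limit. There are almost surely no ties, within or between levels, because the two-point correlation measure has a density. Hence the limiting levels interlace strictly.

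On level $0$, $K$ is the usual Airy kernel [2, Chapter 3]. It is real and symmetric, with diagonal
$$
\operatorname{Ai}'(x)^2-x\operatorname{Ai}(x)^2\sim\sqrt{|x|}/\pi\qquad(x\to-\infty).
$$
Therefore
$$
\operatorname{Var}\nu_0(-T)=\mathbb E\,\nu_0(-T)-\iint_{(-T,\infty)^2}K(0,x;0,y)^2\,dx\,dy\le\mathbb E\,\nu_0(-T)\sim\frac2{3\pi}T^{3/2}.
$$
By Chebyshev's inequality, a relative deviation of fixed size has probability $O(T^{-3/2})$. This is summable over integers $T$. The Borel–Cantelli lemma and monotonicity give $\nu_0(-T)\sim\frac2{3\pi}T^{3/2}$ almost surely. Since $0\le\nu_m-\nu_0\le k$, the same holds on every level, and (2) follows by inversion.

In particular every level is infinite. Since $\{\xi_i^{(m)}\le s\}=\{\nu_m(s)<i\}$, the joint convergence of the counts gives (1).

**Proof of (3).** By interlacing it suffices to treat $m=0$, which is an unspiked GUE of size $N-k$. Before rescaling, its one-point function is $\sum_{l<N-k}h_l(X)^2$, where the $h_l$ are the orthonormal Hermite functions for the weight $e^{-X^2/2}$ [2, Chapter 3]. For $0<s\le1$, Mehler's formula and $\tanh s\ge s-s^3/3$ give
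$$
\begin{aligned}
\sum_{l<N}h_l(X)^2&\le e^{2Ns}\sum_{l\ge0}e^{-2ls}h_l(X)^2
=\frac{\exp\big(2Ns-\frac12X^2\tanh s\big)}{\sqrt{2\pi(1-e^{-4s})}}\\
&\le s^{-1/2}\exp\Big(\frac{s(4N-X^2)}2+\frac{X^2s^3}6\Big).
\end{aligned}
$$
Take $X=2\sqrt N+N^{-1/6}x$ and $s=N^{-1/3}/(1+|x|)$. Then $4N-X^2\le4N^{1/3}|x|$ and $X^2\le4N(1+|x|)^2$, so the last exponent is at most $3$. After multiplying by the Jacobian $N^{-1/6}$, the one-point function in the variable $x$ is at most $e^3\sqrt{1+|x|}$. Integrating over $[-T,T]$ proves (3). ∎

## 5. Proof of (d) and (e)

**Proof of (d).** We vary the single weight $w_1$. In the coupling of Section 3, put
$$
\Psi(z)=(z-\xi_j)D(z-\xi_j)+\frac{w_1}{z-\eta_1}.
$$
This function is meromorphic and real on the real axis, and $\Psi'(z)=\sum_{i\ge2}w_i/(z-\eta_i)^2$. By (4) and (5), its finite-$N$ analogue equals
$$
\Psi_N(z)=N^{-1/3}(z-A_{11})-\sum_{2\le i<N}\frac{w_i^N}{z-\eta_i^N}.
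$$
So $w_1^N$ is independent of $(\Psi_N,\eta^N)$. By (8), $\Psi_N\to\Psi$ off the real axis. Hence $w_1$ is independent of $(\Psi,\eta)$.

Condition on $(\Psi,\eta)$. Since $\Psi(\xi_j)=w_1/(\xi_j-\eta_1)$, we have $w_1=f(\xi_j)$ and $D(0)=g(\xi_j)$, where
$$
f(z)=(z-\eta_1)\Psi(z),\qquad g(z)=\Psi'(z)+\frac{\Psi(z)}{z-\eta_1}
$$
are now fixed meromorphic functions. The function $g$ has a double pole at $\eta_2$, so it is not constant. On $\mathbb R$ it is therefore a local diffeomorphism off a countable set.

Let $B\subset\mathbb R$ be a Borel null set. Then $Z=\mathbb R\cap g^{-1}(B)$ is null. So is $f(Z)$, since $f$ is locally Lipschitz away from its poles. The event $D(0)\in B$ forces the exponential variable $w_1$ to lie in $f(Z)$, so it has probability zero. Thus $D(0)$ has a density, and by (c) so does $\Xi_j$. ∎

**Proof of (e).** We argue as in [3]. The law of $M_N$ is invariant under unitary conjugation in the last $N-k$ coordinates. Hence, for every $l>k$,
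$$
N|\psi_j(l)|^2\overset{d}{=}\Big(1-\sum_{r\le k}|\psi_j(r)|^2\Big)\frac{NE_1}{E_1+\dots+E_{N-k}},
$$
where the $E_i$ are i.i.d. $\mathrm{Exp}(1)$ and independent of $M_N$. By (b), applied with the spikes permuted, the first factor tends to $1$ in probability. By the law of large numbers, the second tends to $E_1$. ∎
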